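# Optimal Triangle Counting with Predictions in Adjacency List Streams

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to one logarithmic factor, the space needed to estimate the number of triangles to constant accuracy in one pass over an adjacency list stream with a heavy edge oracle. For graphs with $m$ edges and $T$ triangles, Chen et al. (2022) achieved $\tilde O(\min\{m^{2/3}/T^{1/3},\sqrt m\})$. We show that the correct bound is
$$\tilde\Theta\big(\min\{\sqrt T,\ m^{1/2}/T^{1/4},\ m^{3/4}/T^{1/2}\}\big),$$
which is polynomially smaller for every $T$. The algorithm tolerates noisy predictions. The lower bound is unconditional and holds for a perfect oracle with any threshold. We also obtain tight bounds for the order-dependent variant of the oracle and for oracles with any fixed number of thresholds.

## 1 Introduction

Estimating the number of triangles is one of the basic problems on graph streams. Small-space algorithms sample edges, and their main obstacle is that a few *heavy* edges may carry most of the triangles. In the adjacency list model, where the edges of each vertex arrive consecutively, McGregor, Vorotnikova and Vu (2016) gave a one-pass $(1\pm\epsilon)$-approximation in $\tilde O(\epsilon^{-2}m/\sqrt T)$ space.

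Chen et al. (2022) proposed giving the algorithm a learned oracle that labels each arriving edge as heavy or light. Their first theorem reduces the space to
$$\tilde O\big(\min\{\epsilon^{-2}m^{2/3}/T^{1/3},\ \epsilon^{-1}\sqrt m\}\big).\tag{1}$$
They give no lower bound for this model. This leaves the question: *exactly how much space can a heavy edge oracle save?* We answer it for the whole range of $T$.

### 1.1 Our Results and Comparison to Previous Theoretical Works

Let $N_e$ be the number of triangles containing the edge $e$. Let $R_e$ count only those whose third vertex arrives between the endpoints of $e$. The *$N$-oracle* with threshold $\rho$ labels $e$ heavy if and only if $N_e\ge\rho$. The *$R$-oracle* uses $R_e$ instead.

Chen et al. define the heavy edge oracle by $N_e$. Their adjacency list algorithm is written with $R_e$, and they remark that either version gives (1). We show that the two versions differ polynomially in power.

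As in their work, the algorithm knows the number of triangles up to a constant factor, and the threshold is chosen in advance from $m,T,\epsilon$.

#### 1.1.1 Perfect Oracle

**Theorem 1.** There is a one-pass adjacency list algorithm that, given an $N$-oracle with a suitable threshold, returns a $(1\pm\epsilon)$-approximation to the number of triangles with probability at least $7/10$. Its space in words is
$$O\Big(\min\Big\{\frac{\sqrt T}{\epsilon},\ \frac{m^{1/2}}{\epsilon^{3/2}T^{1/4}},\ \frac{m^{3/4}}{\epsilon^{2}T^{1/2}}\Big\}\Big).$$

For constant $\epsilon$, this beats (1) by a factor $\Omega(m^{1/12})$ for every $T$. The worst case over $T$ drops from $m^{1/2}$ to $m^{1/3}$. No further polynomial improvement is possible.

**Theorem 2.** For all $1\le T\le m^{3/2}$ and every threshold, a one-pass adjacency list algorithm with a perfect $N$-oracle that returns a $(1\pm1/8)$-approximation with probability at least $2/3$ needs
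$$\Omega\big(\min\{\sqrt T,\ m^{1/2}/T^{1/4},\ m^{3/4}/T^{1/2}\}\big)\text{ bits.}$$

For the $R$-oracle, the dependence of (1) on $m$ and $T$ is optimal when $\sqrt m\le T\le m$. It can be improved on both sides of that range.

**Theorem 3.** With an $R$-oracle, the guarantee of Theorem 1 can be achieved with
$$O\big(\min\{T,\ \epsilon^{-4/3}m^{2/3}/T^{1/3},\ \epsilon^{-2}m/T^{2/3}\}\big)\text{ words.}$$
For $\epsilon=1/8$ and every threshold, $\Omega(\min\{T,\ m^{2/3}/T^{1/3},\ m/T^{2/3}\})$ bits are necessary.

**Table 1.** One-pass space for small constant $\epsilon$, ignoring logarithms. The last two columns are tight.

| Range of $T$ | Chen et al. (either oracle) | $R$-oracle | $N$-oracle |
|---|---|---|---|
| $[1,m^{1/2}]$ | $m^{1/2}$ | $T$ | $T^{1/2}$ |
| $[m^{1/2},m^{2/3}]$ | $m^{2/3}/T^{1/3}$ | $m^{2/3}/T^{1/3}$ | $T^{1/2}$ |
| $[m^{2/3},m]$ | $m^{2/3}/T^{1/3}$ | $m^{2/3}/T^{1/3}$ | $m^{1/2}/T^{1/4}$ |
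| $[m,m^{3/2}]$ | $m^{2/3}/T^{1/3}$ | $m/T^{2/3}$ | $m^{3/4}/T^{1/2}$ |

Two gaps remain. The upper bounds count words while the lower bounds count bits, and we do not prove that the dependence on $\epsilon$ is optimal.

#### 1.1.2 Noisy Oracles and Several Thresholds

**Definition** (Chen et al., 2022). For $K\ge1$, a random labeling is a *$K$-noisy oracle* with threshold $\rho>0$ if every edge satisfies
$$1-K\rho/N_e\le\Pr[e\text{ is labeled heavy}]\le KN_e/\rho.$$
The errors on different edges may be arbitrarily correlated.

**Theorem 4.** Theorem 1 holds for a $K$-noisy oracle, with the space multiplied by $K$.

Chen et al. also show that an oracle predicting the value of $R_e$ up to a constant factor permits polylogarithmic space. A natural intermediate notion is an *$N$-oracle with $k$ thresholds*, which reports how many of its thresholds are at most $N_e$. Put
$$S=\min\{m/\sqrt T,\ m^{3/2}/T\}.$$

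**Theorem 5.** Fix $k\ge1$ and $0<\epsilon\le 1/(4k+4)$. With $k$ suitable thresholds, $O(\min\{T^{1/(2k)},S^{1/(k+1)}\})$ words suffice. For every choice of $k$ thresholds, $\Omega(\min\{T^{1/(2k)},S^{1/(k+1)}\})$ bits are necessary.

Theorem 2 is the case $k=1$ of this lower bound.

**Related Works.** Later work on triangle counting with predictions treats arbitrary order streams (Boldrin and Vandin, 2024) and temporal graphs (Venturin et al., 2025). We know of no earlier improvement of (1).

Without an oracle, Kallaugher, McGregor, Price and Vorotnikova (2019) gave a two-pass $\tilde O(m/T^{2/3})$ algorithm. They also gave a one-pass lower bound by reduction from number-on-forehead pointer jumping. That bound reaches $m/\sqrt T$ only under a communication complexity conjecture. Our hard graphs are padded versions of theirs, but we reduce from a different communication problem, whose lower bound we prove directly. The proof uses the cut-and-paste argument of Bar-Yossef, Jayram, Kumar and Sivakumar (2004).

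On the algorithmic side, tracking sampled edges from the first vertex of a triangle comes from McGregor et al. (2016). Label-dependent sampling rates come from Chen et al. (2022). Combining vertex and edge sampling follows Kallaugher and Price (2017) and Jayaram and Kallaugher (2021).

**Preliminaries.** The input is a simple graph with vertex names in $[n]$, and a word has $O(\log n)$ bits. The lists of the non-isolated vertices arrive in an adversarial order $<_s$. Each edge therefore appears twice, with the same label both times. These labels are the algorithm's only access to the oracle.

The algorithm receives $\epsilon\in(0,1)$ and integers $m,T$ with $1\le T\le m^{3/2}$. It is promised that there are at most $Cm$ edges and that the true triangle count $t$ lies in $[T,CT]$. The upper bounds hold for every constant $C$. The lower bounds hold for a sufficiently large constant $C$ (depending on $k$), with $n=\mathrm{poly}(m)$. They apply even if memory is charged only between consecutive lists.

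## 2 Triangle Counting in the Adjacency List Model

We give an overview here. The pseudocode and proofs are in Appendix A.

For a triangle $x<_sy<_sz$, call $xy$ and $xz$ its *arms*, and call $xz$ its *long arm*. Storing either arm when $x$ arrives is enough to discover the triangle, since the list of the remaining vertex contains both ends of that arm.

Sample an edge $e$ with probability $p_e$. Let $\omega_e=1/p_e$ if it is sampled, and $\omega_e=0$ otherwise. A triangle with a light arm $e$ is counted with weight $\omega_e$. For constant $\epsilon$, this calls for sampling light edges at rate $\rho/T$, which costs $m\rho/T$ words.

A triangle with two heavy arms $e,f$ is counted with weight
$$\omega_e+\omega_f-\omega_e\omega_f=1-(1-\omega_e)(1-\omega_f).$$
As in doubly robust estimation in statistics, the error is a product of two errors. These products are uncorrelated for distinct triangles, even triangles that share an arm. So heavy edges can be sampled at rate $1/\sqrt T$, however heavy they are. There are $O(T/\rho)$ heavy edges, so this costs $\sqrt T/\rho$ words.

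Balancing the two costs gives $m^{1/2}/T^{1/4}$. For large $T$ we also subsample the first vertex, since no vertex lies in more than $O(m)$ triangles. For small $T$ we use the oracle only to discard edges that lie in no triangle.

## 3 Lower Bounds

The proofs are in Appendix B. The difficulty is that every edge appears twice, so whatever is hidden early in the stream is revealed later.

In our instances, each of many early vertices $x_j$ may be joined to a common block $Y$, and may point to a block $Z_i$. One block $Z_{i^*}$ is completely joined to $Y$. Many extra triangles appear exactly when the vertex pointing to $Z_{i^*}$ is joined to $Y$.

Some blocks $Z_i$ arrive before $Y$ and some after. This gives four types of vertex $x_j$: joined or unjoined, with an early or late block. Each part of the stream sees only a union of two types. Consequently, inserting the same item as both "joined, late" and "unjoined, early" is identical to inserting it as both "unjoined, late" and "joined, early". These doubled inputs are not legal streams, but they can serve as the middle step of a hybrid argument. We show that a small-space algorithm cannot notice the early copy in either one.

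To make the oracle useless, we add padding triangles so that the edge counts affected by the answer stay between two consecutive thresholds.

## References

- Z. Bar-Yossef, T. S. Jayram, R. Kumar, D. Sivakumar. An information statistics approach to data stream and communication complexity. *JCSS*, 2004.
- C. Boldrin, F. Vandin. Fast and accurate triangle counting in graph streams using predictions. arXiv:2409.15205, 2024.
- J. Y. Chen, T. Eden, P. Indyk, H. Lin, S. Narayanan, R. Rubinfeld, S. Silwal, T. Wagner, D. P. Woodruff, M. Zhang. Triangle and four cycle counting with predictions in graph streams. *ICLR*, 2022.
- R. Jayaram, J. Kallaugher. An optimal algorithm for triangle counting in the stream. *APPROX/RANDOM*, 2021.
- J. Kallaugher, A. McGregor, E. Price, S. Vorotnikova. The complexity of counting cycles in the adjacency list streaming model. *PODS*, 2019.
- J. Kallaugher, E. Price. A hybrid sampling scheme for triangle counting. *SODA*, 2017.
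- A. McGregor, S. Vorotnikova, H. T. Vu. Better algorithms for counting triangles in data streams. *PODS*, 2016.
- G. Venturin et al. Efficient approximate temporal triangle counting in streaming with predictions. *ECML PKDD*, 2025.

## A Omitted Proofs from Section 2

Throughout this appendix, set
$$\lambda=\min\{\epsilon\sqrt T,\sqrt m\},\qquad q=\frac{\lambda^2}{\epsilon^2T}\le1.$$
The algorithm takes rates $p_e\in(0,1]$ that depend only on the label of $e$. It also takes a *rule* that assigns to each triangle $\delta$ a nonempty set $F(\delta)$ of its arms. The rule may depend only on the labels of the arms and on which arm is long.

> **Algorithm 1.** When the list of a vertex $v$ arrives:
>
> 1. With probability $q$, *activate* $v$. If $v$ is active, store each pair $(v,w)$ in its list independently with probability $p_{vw}$. Keep its label, set its counter to $0$, and mark it *open*.
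> 2. For each pair $(x,w)$ stored from an earlier list such that $x$ and $w$ both occur in the list of $v$:
>    - Compute $F=F(\{x,w,v\})$, taking the order to be $x,v,w$ if the pair is open and $x,w,v$ otherwise.
>    - If $xw\in F$, add $1/p_{xw}$ to the counter of $(x,w)$.
>    - If $|F|=2$ and $(x,v)$ is also stored, subtract $1/(2p_{xw}p_{xv})$ from that counter.
> 3. Mark every stored pair $(x,v)$ *closed*.
>
> **Return** $\hat t$, the sum of the counters of the closed pairs divided by $q$.

Step 2 does not require storing the list. As the list passes, each stored pair $(x,w)$ records whether $x$ and $w$ have appeared, along with the label of $vx$. All rates below are at least $1/\mathrm{poly}(m)$ and may be rounded up to powers of two. Each stored pair then takes $O(1)$ words. The expected number of stored pairs is $2q\sum_ep_e$.

Let $c_e$ be the number of triangles with $F(\delta)=\{e\}$, let $\nu_e=1/p_e-1$, and define
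$$\Psi=\sum_ec_e^2\nu_e+\sum_{\delta:\,F(\delta)=\{e,f\}}\nu_e\nu_f .$$

**Lemma 6.** For every fixed labeling, $\mathbb E\hat t=t$ and $\operatorname{Var}\hat t\le\Psi/q+O(\epsilon^2T^2)$.

*Proof.* A stored pair $(x,w)$ ends up closed exactly when $x<_sw$. For such a pair, Step 2 encounters each triangle that has arm $xw$ exactly once, and it uses the correct order.

Let $\xi_x$ indicate that $x$ is active. Let $\omega_e\in\{0,1/p_e\}$ describe the sampling coin of $e$ at its first appearance, tossed whether or not the vertex is active. Then $\hat t=q^{-1}\sum_x\xi_x\hat t_x$, where
$$\hat t_x=\sum_{\delta\text{ with first vertex }x}\Big(1-\prod_{e\in F(\delta)}(1-\omega_e)\Big).$$

The variables $1-\omega_e$ are independent, with mean $0$ and variance $\nu_e$. Products over distinct nonempty sets therefore have mean zero and are uncorrelated. A set of two arms determines its triangle. Hence $\mathbb E\hat t_x=t_x$, the number of triangles with first vertex $x$, and $\sum_x\operatorname{Var}\hat t_x=\Psi$. Different vertices use independent coins, so
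$$\operatorname{Var}\hat t=\Psi/q+(1/q-1)\sum_xt_x^2 .$$

If $q=1$, the last term vanishes. Otherwise $1/q=\epsilon^2T/m$. A triangle at $x$ is determined by its opposite edge, so $t_x\le Cm$. The last term is then at most $C^2\epsilon^2T^2$. ∎

It thus suffices to ensure that $\Psi=O(\lambda^2T)$, which gives $\operatorname{Var}\hat t=O(\epsilon^2T^2)$. For a random labeling it suffices that this hold in expectation, because $\hat t$ is unbiased for every labeling. We then scale $\epsilon$ down by a constant and apply Chebyshev's inequality, so that the estimate fails with probability at most $1/10$. Aborting when the space exceeds ten times its expected bound adds at most $1/10$.

### A.1 Proof of Theorems 1 and 4

A perfect $N$-oracle is $1$-noisy, so we treat a $K$-noisy oracle. If both arms of $\delta$ are labeled heavy, let $F(\delta)$ contain both. Otherwise let it consist of one light arm, the long one if there is a choice. Set
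$$p_{\rm light}=\min\{1,K\rho/\lambda^2\},\qquad p_{\rm heavy}=\min\{1,1/\lambda\}.$$

We have $c_e=0$ for edges labeled heavy, $c_e\le N_e$ for all edges, and $\sum_eN_e=3t$. Therefore
$$\mathbb E\Psi\le\sum_{e:N_e>0}\frac{K\rho}{N_e}\,N_e^2\,\frac{\lambda^2}{K\rho}+t\lambda^2=4t\lambda^2 .$$

The expected number of heavy labels is at most $3Kt/\rho$. So the expected space is
$$O\Big(q\Big(\frac{mK\rho}{\lambda^2}+\frac{KT}{\rho\lambda}\Big)\Big)=O\Big(\frac K{\epsilon^2}\Big(\frac{m\rho}T+\frac\lambda\rho\Big)\Big).$$
With $\rho=\sqrt{\lambda T/m}$, this is $O(K\epsilon^{-2}\sqrt{m\lambda/T})$. Substituting $\lambda$ gives the second and third bounds.

For the first bound, take $\rho=\epsilon/(1000K)$ and delete all light edges from the stream. (For a perfect oracle, this is the same as threshold $1$.) At most $3t$ edges have $N_e>0$, and only these can be labeled heavy. The expected number of destroyed triangles is at most
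$$\sum_{e:N_e>0}N_e\cdot K\rho/N_e\le3tK\rho .$$
By Markov's inequality, at most $\epsilon t$ triangles are destroyed, except with probability $0.003$. On the remaining graph, $\Psi\le t\lambda^2$ and the expected space is $O(qT/\lambda)=O(\lambda/\epsilon^2)=O(\sqrt T/\epsilon)$. ∎

### A.2 The Upper Bound of Theorem 3

If the long arm is light, let $F(\delta)$ consist of that arm. Otherwise let it contain both arms. Then $c_e=R_e$ for light edges and $c_e=0$ for heavy edges. Also $\sum_eR_e=t$. Put $\rho=(\lambda^2T/m)^{1/3}$.

Suppose that $\rho\le\lambda$. Set $p_{\rm light}=\min\{1,\rho/\lambda^2\}$ and $p_{\rm heavy}=\min\{1,1/\rho\}$. Heavy edges have $\nu_e\le\rho$, and all edges have $\nu_e\le\lambda^2/\rho$. Hence $\Psi\le2t\lambda^2$. There are at most $t/\rho$ heavy edges, so the expected space is
$$O\big(\epsilon^{-2}(m\rho/T+\lambda^2/\rho^2)\big)=O\big(\epsilon^{-2}(m\lambda/T)^{2/3}\big).$$

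If $\rho>\lambda$, then $m\lambda/T<1$. In this case, ignore the labels, always use both arms, and sample at rate $\min\{1,1/\lambda\}$. Then $\Psi\le t\lambda^2$, and the space $O(\epsilon^{-2}m\lambda/T)$ satisfies the same bound. Substituting $\lambda$ gives the second and third terms of the theorem.

For the first term, use threshold $1$. Store the at most $t$ heavy edges, and compute each $R_e$ exactly between the two appearances of $e$. ∎

### A.3 The Upper Bound of Theorem 5

Let $\beta=S^{1/(k+1)}\ge1$ and $\rho_l=\beta^lT/m$, and use the thresholds $\rho_1,\dots,\rho_k$. For each $0\le l\le k$, there are $O(T/\rho_l)$ edges with label $l$.

Apply the rule of Section A.1, treating only label $k$ as heavy. Sample label $l<k$ at rate $\min\{1,\rho_{l+1}/\lambda^2\}$, and label $k$ at rate $\min\{1,1/\lambda\}$. Then
$$\Psi\le\sum_eN_e\lambda^2+t\lambda^2=4t\lambda^2.$$
Label $l<k$ costs $O(\epsilon^{-2}\rho_{l+1}/\rho_l)$ words, and label $k$ costs $O(\epsilon^{-2}\lambda/\rho_k)$. Since $\lambda\le\sqrt{\min\{m,T\}}=\rho_{k+1}$, each cost is $O(\epsilon^{-2}\beta)$.

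Alternatively, take $\beta=T^{1/(2k)}$ and $\rho_l=\beta^{l-1}$ for $l\ge1$. Edges with label $0$ lie in no triangle, so we delete them. The same calculation applies, since $\lambda\le\sqrt T=\rho_{k+1}$. ∎

## B Omitted Proofs from Section 3

For distributions $P,Q$, let $d(P,Q)=\|\sqrt P-\sqrt Q\|_2$. We use the standard inequalities $\mathrm{TV}(P,Q)\le d(P,Q)$ and $d(P,Q)^2\le\mathrm{KL}(P\|Q)$, with natural logarithms. A distance between random variables means the distance between their laws.

**Lemma 7.** Let $X=(X_u)_u$ have independent, finitely valued coordinates, and let $f(X)$ take at most $2^s$ values. Write $X^{(u,v)}$ for $X$ with coordinate $u$ overwritten by $v$. Let $\pi$ be a distribution on pairs with $\pi(u,v)\le\Pr[X_u=v]/\kappa$. Then
$$\mathbb E_{(u,v)\sim\pi}\;d\big(f(X^{(u,v)}),f(X)\big)\le\sqrt{s/\kappa}.$$

*Proof.* By independence, $X^{(u,v)}$ has the law of $X$ conditioned on $X_u=v$. The expected squared distance is therefore at most
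$$\frac1\kappa\sum_{u,v}\Pr[X_u=v]\;\mathrm{KL}\big(f(X^{(u,v)})\,\|\,f(X)\big)=\frac1\kappa\sum_uI(f(X);X_u)\le\frac{I(f(X);X)}\kappa\le\frac s\kappa .$$
Jensen's inequality finishes the proof. ∎

### B.1 A Five-Player Problem

Let $r\ge100$ be an integer and let $U=10^4r^2$. A *table* is a map $X:[U]\to\{\bot,0\}\cup[U]$. We identify it with the set of pairs $\{(j,X(j)):X(j)\ne\bot\}$. For a set of pairs, $\operatorname{dom}$ denotes the set of first coordinates. A *random table* has independent entries with
$$\Pr[X(j)=0]=r/U,\qquad\Pr[X(j)=i]=r/U^2\quad(i\in[U]).$$

An input consists of four tables $(A_0,A_1,B_0,B_1)$ and an index $i^*$. Five players speak once each, in order:
$$\begin{aligned}
M_1&=f_1(A_0\cup B_0),\\
M_2&=f_2(M_1,\ A_1\cup B_1),\\
M_3&=f_3(M_2,\ A_0\cup A_1),\\
M_4&=f_4(M_3,\ \operatorname{dom}(A_1\cup B_1),\ i^*),\\
\text{output}&=f_5(M_4,\ B_0\cup B_1,\ i^*)\in\{0,1\}.
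\end{aligned}$$
The functions are defined on all sets of pairs, and each message takes at most $2^s$ values. A player sees only the stated union, without knowing which table each pair came from.

Draw four independent random tables and an independent uniform $z=(j^*,i^*)\in[U]^2$. The **yes** input is $(A_0,A_1,B_0,B_1^z)$ and the **no** input is $(A_0,A_1,B_0^z,B_1)$. Both have index $i^*$.

**Lemma 8.** The probabilities of output $1$ on the yes and no inputs differ by at most $10\sqrt{s/r}+8r/U$.

*Proof.* Put $\eta=\sqrt{s/r}$. We pass through the inputs
$$(A_0,A_1,B_0,B_1^z)\to(A_0^z,A_1,B_0,B_1^z)\to(A_0,A_1^z,B_0^z,B_1)\to(A_0,A_1,B_0^z,B_1).$$
Lemma 7 applies with $\kappa=r$ to overwriting a random table by $z$. It also applies with $\kappa=r$ to overwriting by $(j^*,0)$.

**Step 1.** Fix $A_1$ and $B_0$, and consider $\tau=(M_1,M_2,M_3)$. Of the two remaining tables, players 1 and 3 see only $A_0$, and player 2 sees only $B_1$. So the pairs of tables producing a given $\tau$ form a product set $\mathcal A_\tau\times\mathcal B_\tau$.

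For fixed $z$, let $\Pi_{00},\Pi_{10},\Pi_{01},\Pi_{11}$ be the laws of $\tau$ on $(A_0,B_1)$, $(A_0^z,B_1)$, $(A_0,B_1^z)$ and $(A_0^z,B_1^z)$, respectively. The product structure gives
$$\Pi_{00}(\tau)\Pi_{11}(\tau)=\Pi_{10}(\tau)\Pi_{01}(\tau),$$
and therefore $d(\Pi_{00},\Pi_{11})=d(\Pi_{10},\Pi_{01})$. By the triangle inequality,
$$d(\Pi_{01},\Pi_{11})\le2d(\Pi_{01},\Pi_{00})+d(\Pi_{10},\Pi_{00}).$$
Since $\tau$ takes at most $2^{3s}$ values, Lemma 7 bounds the average of the right side over $z$ by $3\sqrt3\,\eta$.

Given $z$ and $\tau$, the table $B_1^z$ has the same law in both experiments, namely its prior conditioned on $\mathcal B_\tau$. Players 4 and 5 do not see the first table. So this step changes the output probability by at most $3\sqrt3\,\eta$.

**Step 2.** Except with probability $8r/U$, the index $j^*$ lies in the domain of none of the four original tables. In that case, both middle inputs add the pair $z$ to each of the four unions
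$$A_0\cup B_0,\qquad A_1\cup B_1,\qquad A_0\cup A_1,\qquad B_0\cup B_1.$$
Every player then has the same view of the two inputs, and the outputs agree.

**Step 3.** Fix $A_0$ and $B_1$. For a message $\mu$, run players 2, 3 and 4 from $M_1=\mu$. Let $\gamma(\mu,z)\in[0,1]$ be the total variation distance between the laws of $M_4$ when the second table is $A_1^z$ and when it is $A_1$.

Players 2, 3 and 4 do not see the third table, and players 1 and 5 do not see the second. So this step changes the output probability by at most
$$\mathbb E\,\gamma\big(f_1(A_0\cup B_0^z),z\big)\le\mathbb E\,\gamma\big(f_1(A_0\cup B_0),z\big)+\eta,$$
where the inequality follows from Lemma 7. On the right, the message is independent of $z$. We show that $\mathbb E_z\gamma(\mu,z)\le3\eta$ for every fixed $\mu$, by passing through the table $A_1^{(j^*,0)}$.

*From $A_1^z$ to $A_1^{(j^*,0)}$.* Both tables have domain $J=\operatorname{dom}(A_1)\cup\{j^*\}$. Condition on $J$. By symmetry, $j^*$ is uniform in $J$, and $i^*$ remains uniform and independent.

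Let $V$ be a table with domain $J$ and independent entries, each equal to $0$ with probability $1/2$ and to each $i\in[U]$ with probability $1/(2U)$. Given $J$ and $z$, our two tables are distributed as $V^z$ and $V^{(j^*,0)}$. Lemma 7 applies to each of them with $\kappa=|J|/2$, the function being $M_3$. So the two laws of $M_3$ have average distance at most $2\sqrt{2s/|J|}$.

The message $M_4$ is determined by $M_3$, $J$ and $i^*$. Moreover, $|J|$ is distributed as $1+\mathrm{Bin}(U-1,p)$ with $p=2r/U$, so
$$\mathbb E\frac1{|J|}=\frac{1-(1-p)^U}{Up}\le\frac1{2r}.$$
By Jensen's inequality, this comparison contributes at most $2\eta$.

*From $A_1^{(j^*,0)}$ to $A_1$.* Drop the conditioning on $J$ and fix $i^*$. Then $M_4$ is a function of the second table alone. By Lemma 7, this comparison contributes at most $\eta$.

The three steps total at most $(3\sqrt3+4)\eta+8r/U\le10\eta+8r/U$. ∎

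### B.2 The Reduction

**Lemma 9.** Fix $k\ge1$ and an $N$- or $R$-oracle with $k$ thresholds. Suppose that integers $a,h,b\ge1$ and $\sigma_1,\sigma_2\ge0$ satisfy:

1. $a,h\ge bT/m$ and $ah\le4\min\{m,T\}$.
2. $(b-1)\sigma_1\le h$ and $(b-1)\sigma_2\le a$.
3. No threshold lies in $(\sigma_2,\sigma_2+a]$. For an $N$-oracle, none lies in $(\sigma_1,\sigma_1+h]$ either.

Then a one-pass algorithm with $\epsilon=1/(4k+4)$ and success probability $2/3$ needs $\Omega(b)$ bits.

*Proof.* Let $r=\lfloor(b-1)/128\rfloor$. We may assume $r\ge100$, since otherwise $b=O(1)$. Put
$$L=\lceil T/m\rceil,\qquad D=\lceil T/(Lah)\rceil,\qquad\Gamma=DLah .$$
Condition 1 gives $Lah\le8T$, so $T\le\Gamma\le9T$. By the pigeonhole principle, there is a $g\in\{1,\dots,k+1\}$ such that $(gL,(g+1)L]$ contains no threshold.

**Proper inputs.** Call an input *proper* if its four tables contain at most $16r$ pairs in total, and no two of these pairs share a first coordinate or a nonzero second coordinate.

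Before $z$ is inserted, the number of pairs is binomial with mean $8r$. By Chebyshev's inequality, it reaches $16r$ with probability at most $1/(8r)$. The expected number of collisions is at most $24r^2/U$ for first coordinates and $8r^2/U$ for second coordinates, plus $12r/U$ involving $z$. So the yes and no inputs are each proper with probability at least $0.99$.

**The graph.** For a proper input, use disjoint independent sets, called *blocks*, of the following sizes:

| Block | $X_j$ | $Y$ | $Z_i$ | $Q_j$ | $P_j$ | $W$ |
|---|---|---|---|---|---|---|
| Size | $L$ | $a$ | $h$ | $\sigma_1$ | $\sigma_2$ | $gL$ |

Place a complete tripartite graph on each of these triples:

- $(X_j,P_j,Z_i)$, for every pair $(j,i)$ with $i\ne0$ in any of the four tables;
- $(X_j,Q_j,Y)$, for every $j\in\operatorname{dom}(A_1\cup B_1)$;
- $(Y,W,Z_{i^*})$.

Here and below, the table names refer to the input after $z$ has been inserted. The final graph consists of $D$ disjoint copies of this graph. It uses $\mathrm{poly}(m)$ vertex names, all fixed in advance.

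By condition 2, one copy has $O(bL(a+h)+ah)$ edges. By condition 1, the total number of edges is
$$O(b\Gamma/h+b\Gamma/a+\Gamma/L)=O(m).$$

Across all copies, the first two kinds of triples contain at most $16rDL(\sigma_2h+\sigma_1a)\le\Gamma/4$ triangles. The third kind contains $g\Gamma$. Any other triangle avoids $P_j,Q_j,W$, and so uses an edge between $Y$ and $Z_{i^*}$. The only $X$-block adjacent to $Z_{i^*}$ is $X_{j^*}$, and it is adjacent to $Y$ exactly in the yes case. Hence
$$t\in[g\Gamma,(g+\tfrac14)\Gamma]\ \text{ in the no case},\qquad t\in[(g+1)\Gamma,(g+\tfrac54)\Gamma]\ \text{ in the yes case}.$$
Both graphs satisfy the promise. Since $\epsilon(2g+5/4)<3/4$, a $(1\pm\epsilon)$-approximation separates the two cases.

**The stream.** The lists arrive in five parts. Each part covers all $D$ copies and omits isolated vertices. Any remaining choices of order are made by vertex name.

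1. $X_j$ and then $P_j$, for $j\in\operatorname{dom}(A_0\cup B_0)$.
2. $X_j$ and then $P_j,Q_j$, for $j\in\operatorname{dom}(A_1\cup B_1)$.
3. $Z_i$, for $(j,i)\in A_0\cup A_1$ with $i\ne0$.
4. $Y$ and then $W$.
5. $Z_i$, for $(j,i)\in B_0\cup B_1$ with $i\ne0$.

Each part is determined by the view of the corresponding player. For part 3, note that properness keeps $Z_{i^*}$ out of that part.

**The labels.** The edge counts are given below. A bracketed term is present only in the yes case, and only for edges among $X_{j^*},Y,Z_{i^*}$.

| Edge type | $XY$ | $XZ$ | $YZ$ | $XP$, $YW$ | $XQ$, $WZ$ | $PZ$, $QY$ |
|---|---|---|---|---|---|---|
| $N_e$ | $\sigma_1\,[+h]$ | $\sigma_2\,[+a]$ | $gL\,[+L]$ | $h$ | $a$ | $L$ |
| $R_e$ | $\sigma_1$ | $\sigma_2\,[+a]$ | $gL$ | $0$ | $0$ | $0$ |

By condition 3 and the choice of $g$, no bracketed term changes a label. So the label of an edge depends only on its type, and every player can supply the exact oracle answers.

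**The protocol.** The players run an $s$-bit streaming algorithm on their parts and pass on its memory. On a view that cannot come from a proper input, a player sends a fixed message. The protocol is correct with probability at least $0.99\cdot2/3=0.66$ on each of the two distributions. So some fixing of the algorithm's coins makes the two output probabilities differ by at least $0.32$. Lemma 8 gives $10\sqrt{s/r}\ge0.31$, and therefore $s=\Omega(b)$. ∎

### B.3 Proof of Theorem 2 and the Lower Bounds of Theorems 3 and 5

Let $\Lambda=\sqrt{\min\{m,T\}}$, so that $S=m\Lambda/T$. In both cases below we may assume $b\ge2$.

**The $N$-oracle with $k$ thresholds.** Let
$$b=\big\lfloor\min\{T^{1/(2k)},S^{1/(k+1)}\}\big\rfloor,\qquad a_l=\lceil bT/m\rceil\,b^l .$$
We have $b^{k+1}T/m\le\Lambda$. We also have $b^k\le\Lambda$. For $T\le m$ this holds by the choice of $b$, and for $T>m$ it follows from the previous inequality. Thus $a_k\le b^{k+1}T/m+b^k\le2\Lambda$.

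One of the $k+1$ disjoint intervals $(0,a_0],(a_0,a_1],\dots,(a_{k-1},a_k]$ contains no threshold. Write it as $(\sigma,\sigma+a]$. Then $a_0\le a\le2\Lambda$ and $(b-1)\sigma\le a$. Lemma 9 applies with $h=a$ and $\sigma_1=\sigma_2=\sigma$, and gives $\Omega(b)$. This proves the lower bound of Theorem 5, and Theorem 2 is the case $k=1$.

**The $R$-oracle.** Let $b=\lfloor\min\{T,S^{2/3}\}\rfloor$ and $h=\lceil bT/m\rceil$. We have $b^3T^2/m^2\le\Lambda^2$. We also have $b\le\Lambda^2$, by the choice of $b$ when $T\le m$ and by the previous inequality when $T>m$.

One of the intervals $(0,h]$ and $(h,bh]$ avoids the threshold. Write it as $(\sigma_2,\sigma_2+a]$. Then $a\ge h$, $(b-1)\sigma_2\le a$, and
$$ah\le bh^2\le4\max\{b,\ b^3T^2/m^2\}\le4\Lambda^2 .$$
Lemma 9 applies with $k=1$ and $\sigma_1=0$, and gives the lower bound of Theorem 3. ∎
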